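\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kc}{\mathscr{K}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Zc}{\mathscr{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddc}{{\rm dd}^{\rm c}}

\title{A Harnack inequality and the Green currents of horizontal-like maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dinh and Sibony on the convergence to the
Green current for a sequence of horizontal-like maps in any dimension. It follows from
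one Harnack inequality for closed vertical forms, applied to a decreasing sequence of
numbers. The same inequality gives the equilibrium measure and its mixing.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the construction of the Green currents of
horizontal-like maps. Consider a sequence $(f_n)$ of invertible horizontal-like maps on
a convex domain $M\times N\subset\C^p\times\C^q$, and let $L_n$ be the normalized
pull-back by $f_n\circ\cdots\circ f_1$. Dinh and Sibony \cite[Theorem 5.1]{DS} proved
that, for normalized and uniformly bounded vertical positive closed $(p,p)$-forms $R_n$,
the sequence $L_nR_n$ has a limit $T_+$. This limit is the same for all such $(R_n)$ and
is carried by the boundary of the filled Julia set. We prove this statement in full
(Theorem \ref{th_green}).

In dimension 2 one can use potentials, as Dujardin \cite{Du} and
Dinh--Dujardin--Sibony \cite{DDS} do. In higher dimension, the later works
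\cite{DNS,BDR,LZ} start from the construction in \cite{DS} and obtain finer results for
one map whose main dynamical degree dominates the others. The only proof of the general
statement that we know is the original one.

That proof tests $L_nR_n$ on a form $\Phi$ with $\ddc\Phi\geq0$ and selects a sequence of
currents with the largest possible limit. Structural discs, built with slicing theory and
an extension theorem for currents, join these currents to a fixed form. The maximal limit
is carried to the fixed form, then to continuous forms, then to bounded ones. Each of the
first two steps combines Hartogs' lemma with a uniform regularity estimate at one end of
the disc.

Here the three steps are replaced by one inequality. In Section \ref{s_harnack} we show,
by a change of variables, that a fixed average of affine images of \emph{any} normalized
vertical positive closed form dominates a fixed strictly positive form
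(Lemma \ref{l_average}). With the mean value inequality, this gives a Harnack inequality
(Proposition \ref{p_harnack}). In Section \ref{s_random} we apply it to the numbers
$c_n:=\sup_R\langle L_nR,\Phi\rangle$, which decrease, and get
$$|\langle L_nR_n,\Phi\rangle-c_n|\leq C\|R_n\|_\infty(c_n-c_{n+1}).$$
The convergence follows at once, and the right hand side is even summable. We only deform
smooth forms by invertible maps. No slicing or intersection of currents, no regularity
estimate and no extraction of subsequences is needed. Sections \ref{s_forms} and
\ref{s_maps} contain the definitions and the elementary facts that we use, with proofs.

In Section \ref{s_measure} we apply the inequality twice and recover the mixing equilibrium
measure of \cite[Theorem 7.1 and Proposition 7.8]{DS} (Theorem \ref{th_measure}). The
results of \cite{DS} on wedge products of singular currents and on entropy are not needed,
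and we do not reprove them.

Several ideas are borrowed. The contractions $(z,w)\mapsto(\theta z,w)$ come from
\cite{Du}. From \cite{DS} we take the subharmonicity along holomorphic deformations, the use
of a maximal value, the comparison of a bounded form with a strictly positive closed one,
the construction of the latter by tilting a projection, and the product map in the proof of
mixing. The model for the decreasing suprema is the case of polynomial-like maps \cite{DS0},
and Lemma \ref{l_average} plays the part of Doeblin's condition for Markov chains. Our
contribution is this lemma, the Harnack inequality and the resulting direct argument.

\section{Vertical and horizontal forms}
\label{s_forms}

Let $M\subset\C^p$ and $N\subset\C^q$ be bounded convex open sets containing $0$. Put
$D:=M\times N$ and $k:=p+q$. We write $x=(z,w)$ for the points of $D$ and $\pi_1,\pi_2$ for
the projections on $M$ and $N$. Forms and currents of bidegree $(s,s)$ are real, and
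$\|\cdot\|_\infty$ is the supremum norm of the coefficients.

\medskip\noindent
{\bf $\bullet$ Positivity.} We identify a form
$Q=2^{-s}i^{s^2}\sum h_{IJ}\,\dd x_I\wedge\dd\overline x_J$ of bidegree $(s,s)$ with the
Hermitian form $Q[\xi]:=\sum h_{IJ}\xi_I\overline\xi_J$ on $\bigwedge^s\C^k$. We call $Q$
\emph{positive} (resp.\ \emph{strictly positive}) if this Hermitian form is semi-positive
(resp.\ positive definite). Thus the positive forms are, at each point, the sums of terms
$i^{s^2}\alpha\wedge\overline\alpha$ with $\alpha$ of bidegree $(s,0)$. They are stable under
wedge products and holomorphic pull-backs. Positive currents are defined by duality. The
choice among the usual notions of positivity does not affect our two theorems, whose data
need not be positive.

\medskip\noindent
{\bf $\bullet$ Slice mass.} A set $X\subset D$ is \emph{vertical} if $\pi_1(X)\Subset M$ and
\emph{horizontal} if $\pi_2(X)\Subset N$. The same words are used for currents with such
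supports. Unless otherwise stated, vertical currents have bidegree $(p,p)$ and horizontal
ones have bidegree $(q,q)$. We extend vertical currents by zero to $\C^p\times N$. The supports
of a vertical current $R$ and of a horizontal current $S$ meet in a compact set. So
$\langle R,S\rangle=\int R\wedge S$ is defined when one of them is smooth, and Stokes'
formula applies.

If $R$ is closed, then $(\pi_2)_*R$ is a closed current of degree 0, that is, a constant. This
is the \emph{slice mass} $\sigma(R)$. For $R$ smooth, it is the integral of $R$ on any slice
$M\times\{w\}$. We call $R$ \emph{normalized} if $\sigma(R)=1$. Denote by $\Zc_v$ the space of
smooth closed vertical forms and by $\Pc_v$ the set of those which are positive and normalized.
For $K\subset M$ compact, $\Zc_v(K)$ and $\Pc_v(K)$ are the subsets of forms supported in
$K\times N$. Exchanging $M$ and $N$, we get $\sigma(S)$, $\Zc_h$, $\Pc_h$ and a horizontal
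version of each statement in this section and the next.

\begin{lemma}\label{l_stokes}
If $R$ is a closed vertical current, $S$ is a closed horizontal current and one of them is
smooth, then $\langle R,S\rangle=\sigma(R)\sigma(S)$.
\end{lemma}

\begin{proof}
Say $R$ is smooth, and let $\nu$ be its restriction to $M\times\{0\}$. Poincar\'e's formula for
the homotopy $(z,sw)$, $0\leq s\leq1$, gives $R=\pi_1^*\nu+\dd U$, where $U$ is a smooth
$(2p-1)$-form with vertical support. Hence
$\langle R,S\rangle=\langle\nu,(\pi_1)_*S\rangle=\sigma(R)\sigma(S)$.
\end{proof}

\noindent
{\bf $\bullet$ Strictly positive closed forms.} Let $\lambda$ be the Euclidean volume form of
$\C^p$. For a complex $p\times q$ matrix $B$, put $\pi_B(z,w):=z-Bw$. Integrals over parameters
are always taken with respect to Lebesgue measure.

\begin{lemma}\label{l_strict}
For $r>0$, the constant form $\Theta_r:=\int_{\|B\|\leq r}\pi_B^*\lambda\,\dd B$ is strictly
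positive. If $K\subset M$ is compact and $r$ is small, then $\Theta_r$ coincides on $K\times N$
with a bounded positive form in $\Zc_v$.
\end{lemma}

\begin{proof}
We have $(\pi_B^*\lambda)[\xi]=|\alpha_B(\xi)|^2$, where
$\alpha_B:=\bigwedge_i(\dd z_i-\sum_jB_{ij}\dd w_j)$. Up to sign, the coefficients of $\alpha_B$
are the minors of $B$ of all sizes, including the empty minor 1. They are linearly independent
polynomials in $B$, as no two have a monomial in common. So for $\xi\neq0$ the polynomial
$B\mapsto\alpha_B(\xi)$ is not zero, and $\Theta_r[\xi]>0$. For the second assertion, replace
$\lambda$ by $\chi\lambda$, where $\chi\geq0$ is smooth with compact support in $M$ and equals 1
near $K$.
\end{proof}

In particular, a non-zero positive form in $\Zc_v$ pairs positively with some form in $\Pc_h$.
By Lemma \ref{l_stokes}, it is a positive multiple of an element of $\Pc_v$.

\medskip\noindent
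{\bf $\bullet$ Regularization.} Let $R$ be a closed vertical current. Average its pull-backs by
the maps $(z,w)\mapsto(z,(1-\epsilon)w)+y$ against a smooth probability measure on
$\{|y|<\epsilon^2\}$. Since $N$ is convex, this gives a form $R^\epsilon\in\Zc_v$ for small
$\epsilon$. It has the same slice mass as $R$, it is positive if $R$ is, and the projection of the
support on $M$ grows by at most $\epsilon^2$. We have $R^\epsilon\to R$ weakly as $\epsilon\to0$.
If $R$ has bounded measurable coefficients, then $\|R^\epsilon\|_\infty\leq\|R\|_\infty$ and the
convergence holds in $L^1_{loc}$. It is locally uniform if $R$ is continuous.

\section{Harnack inequality}
\label{s_harnack}

Fix a non-empty compact set $K\subset M$. This section is devoted to the following estimate.

\begin{proposition}\label{p_harnack}
There is a constant $C$, depending only on $M$, $N$ and $K$, with the following property. Let
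$\Psi$ be a horizontal current such that $\ddc\Psi\leq0$ and $\langle\cdot,\Psi\rangle\geq0$ on
$\Pc_v$. Then
$$|\langle R',\Psi\rangle|\leq C\|R'\|_\infty\langle R,\Psi\rangle$$
for every bounded $R'\in\Zc_v(K)$ and every $R\in\Pc_v(K)$.
\end{proposition}

The point is that no bound on $R$ is required. For $t=(\theta,B,a)$, with $\theta\in\C^*$, $B$ a
$p\times q$ matrix and $a\in\C^p$, define
$$g_t(z,w):=(\theta z+Bw+a,\,w).$$
Let $G$ be the set of $t$ such that $\theta K+B\overline N+a\subset M$. As $M$ is convex, $G$ is
a convex open set with the complex hyperplane $\{\theta=0\}$ removed. So it is connected. It
contains the point $t_0:=(1,0,0)$, which gives the identity map. If $R\in\Pc_v(K)$ and $t\in G$,
then $R_t:=(g_t^{-1})^*R$ is vertical. It belongs to $\Pc_v$, because $g_t$ preserves each
$\C^p\times\{w\}$.

\begin{lemma}\label{l_average}
There are a compact set $E\subset G$ and a strictly positive constant form $\Theta$ such that,
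for every $R\in\Pc_v(K)$,
$$\int_ER_t\,\dd t\geq\Theta\quad\mbox{on }K\times N.$$
\end{lemma}

\begin{proof}
Let $K_1$ be a compact neighbourhood of $K$ in $M$ and put
$$E:=\{r/2\leq|\theta|\leq r,\ \|B\|\leq r,\ a\in K_1\}.$$
Choose $r$ so small that $E\subset G$ and that $K-BN-\theta K\subset K_1$ whenever
$|\theta|,\|B\|\leq r$.

Fix $x=(z,w)\in K\times N$. Integrating the coefficients of $R$ on the slice through $x$, we get a
positive constant form
$$Q:=\int_KR(\zeta,w)\,\dd\zeta.$$
Its restriction to $\C^p\times\{0\}$ is $\lambda$, since $\sigma(R)=1$.

We have $g_t^{-1}(x)=(\zeta,w)$, where $a=z-Bw-\theta\zeta$. The linear part of $g_t^{-1}$ is
$\theta^{-1}P_{\theta,B}$, with $P_{\theta,B}(z',w'):=(z'-Bw',\theta w')$. Therefore
$R_t(x)=|\theta|^{-2p}P_{\theta,B}^*\big(R(\zeta,w)\big)$. When $a$ runs over $K_1$, the point
$\zeta$ runs over a set containing $K$, and $\dd a=|\theta|^{2p}\dd\zeta$. Hence
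$$\int_{K_1}R_t(x)\,\dd a=P_{\theta,B}^*Q.$$
Since $Q$ is positive, for each $\xi$ the function $\theta\mapsto(P_{\theta,B}^*Q)[\xi]$ is a sum
of squared moduli of polynomials. So its mean on the annulus $\{r/2\leq|\theta|\leq r\}$ is at
least its value at 0, which is $(\pi_B^*\lambda)[\xi]$. Integrating in $B$, we obtain the lemma
with $\Theta:=\frac34\pi r^2\Theta_r$.
\end{proof}

\noindent
{\bf Proof of Proposition \ref{p_harnack}.} The function $u(t):=\langle R_t,\Psi\rangle$ is smooth
and non-negative on $G$. The map $H(t,x):=g_t^{-1}(x)$ is holomorphic, so $H^*R$ is a smooth
positive closed form on $G\times D$. The projection on $G$ is proper on the support of
$H^*R\wedge\Psi(x)$, and the direct image of this current is $u$. Hence $\ddc u$ is the direct
image of $H^*R\wedge\ddc\Psi(x)\leq0$, and $u$ is superharmonic. As $G$ is connected, the classical
weak Harnack inequality gives
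\begin{equation}\label{e_mean}
\int_Eu\,\dd t\leq C_1u(t_0),
\end{equation}
with $C_1$ depending only on $G$ and $E$. Let us recall why. If the ball $\mathbb B(t,4\delta)$
lies in $G$, the mean value inequality on balls of radius $3\delta$ bounds
$\int_{\mathbb B(t,2\delta)}u$ by a constant times $\inf_{\mathbb B(t,\delta)}u$. One iterates this
along finitely many chains of balls which start at $t_0$ and cover $E$.

By Lemma \ref{l_average}, there is a constant $C_2$, depending only on $\Theta$, such that the two
forms
$$C_2\|R'\|_\infty\int_ER_t\,\dd t\pm R'$$
are positive on $D$. They belong to $\Zc_v$, so their pairings with $\Psi$ are non-negative. This
means that $|\langle R',\Psi\rangle|\leq C_2\|R'\|_\infty\int_Eu\,\dd t$, and (\ref{e_mean})
concludes the proof. \hfill$\square$

\section{Horizontal-like maps}
\label{s_maps}

We use the definition of \cite[Section 4]{DS} in the following form, which does not ask the graph
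to be connected.

\begin{definition}
An \emph{invertible horizontal-like map} on $D$ is a biholomorphic map $f$ from a non-empty vertical
open set $f^{-1}(D)$ onto a horizontal open set $f(D)$, whose graph is closed in $D\times D$.
\end{definition}

If $X$ is vertical and closed in $D$, then $X\cap f(D)\Subset D$. As the graph is closed,
$f^{-1}(X)$ is closed in $D$. So the pull-back $f^*R$ of a vertical current extends by zero to a
vertical current on $D$. Likewise $f_*=(f^{-1})^*$ acts on horizontal currents. In any bidegree,
these operators preserve smoothness and positivity and commute with $\dd$ and $\ddc$. A change of
variables gives $\langle f^*R,S\rangle=\langle R,f_*S\rangle$ when $R$ or $S$ is smooth.

\begin{lemma}\label{l_degree}
There is a number $d>0$ such that $\sigma(f^*R)=d\,\sigma(R)$ and $\sigma(f_*S)=d\,\sigma(S)$ for
all closed vertical currents $R$ and closed horizontal currents $S$.
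\end{lemma}

\begin{proof}
Lemma \ref{l_stokes} gives $\sigma(f^*R)\sigma(S)=\sigma(R)\sigma(f_*S)$ when $R$ or $S$ is smooth.
So we can take $d:=\sigma(f^*R_0)=\sigma(f_*S_0)$ for any $R_0\in\Pc_v$ and $S_0\in\Pc_h$. Choosing
$R_0$ not identically zero on $f(D)$, we see that $d>0$.
\end{proof}

This number is the \emph{dynamical degree} of $f$. The operators $\Lc_v:=d^{-1}f^*$ and
$\Lc_h:=d^{-1}f_*$ preserve $\Pc_v$ and $\Pc_h$ respectively.

\section{Random iteration}
\label{s_random}

Fix open sets $M'\Subset M$ and $N''\Subset N$, and put $D':=M'\times N$, $D'':=M\times N''$.
Consider invertible horizontal-like maps $f_n$, $n\geq1$, with $f_n^{-1}(D)\subset D'$ and
$f_n(D)\subset D''$. Let $\Lc_{v,n}$ and $\Lc_{h,n}$ be the associated operators, and put
$$L_n:=\Lc_{v,1}\cdots\Lc_{v,n},\qquad U_n:=f_1^{-1}\circ\cdots\circ f_n^{-1}(D),\qquad
\Kc_+:=\bigcap_{n\geq1}U_n.$$

\begin{theorem}[Dinh--Sibony]\label{th_green}
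There is a normalized positive closed vertical current $T_+$, supported in $\partial\Kc_+$, with
the following property. If $R_n$ are normalized closed $(p,p)$-forms, with uniformly bounded
measurable coefficients and with supports in a fixed vertical set, then $L_nR_n\to T_+$ weakly.
\end{theorem}

The current $T_+$ is the \emph{Green current} of $(f_n)$. We begin with the estimate announced in
the introduction. For the theorem, it is only needed when $\Phi$ and $S$ are smooth.

\begin{proposition}\label{p_test}
Let $\Phi$ be a horizontal current with $\ddc\Phi\geq0$. Assume that $-S\leq\Phi\leq S$ on $D'$ for
some positive closed horizontal current $S$. Then the numbers
$$c_n:=\sup_{R\in\Pc_v}\langle L_nR,\Phi\rangle,\qquad n\geq1,$$
decrease to a finite limit $c_\Phi$. If $K\subset M$ is a compact set containing $M'$ and $C$ is the
constant of Proposition \ref{p_harnack}, then for every normalized bounded $R'\in\Zc_v(K)$,
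\begin{equation}\label{e_main}
|\langle L_nR',\Phi\rangle-c_n|\leq C\|R'\|_\infty(c_n-c_{n+1}).
\end{equation}
\end{proposition}

\begin{proof}
We have $|c_n|\leq\sigma(S)$ by Lemma \ref{l_stokes}, and $c_{n+1}\leq c_n$ because $\Lc_{v,n+1}$
sends $\Pc_v$ into $\Pc_v(K)\subset\Pc_v$. Take $S_0\in\Pc_h$ and put
$$\Phi_n:=\Lc_{h,n}\cdots\Lc_{h,1}\Phi,\qquad\Psi:=c_nS_0-\Phi_n.$$
Then $\ddc\Psi\leq0$. For normalized $R\in\Zc_v$ we have
$\langle R,\Psi\rangle=c_n-\langle L_nR,\Phi\rangle$, which is non-negative on $\Pc_v$. So for every
$R\in\Pc_v$, Proposition \ref{p_harnack} applied to $R'$ and $\Lc_{v,n+1}R$ gives
$$|c_n-\langle L_nR',\Phi\rangle|\leq C\|R'\|_\infty\big(c_n-\langle L_{n+1}R,\Phi\rangle\big).$$
It remains to take the infimum over $R$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{th_green}.} Choose $K$ so large that it contains a neighbourhood of
$\overline{M'}$ and of the closure of the projection on $M$ of the given vertical set. If $\Phi$ is
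smooth, so is $\Phi_n$. Since $\langle L_nR',\Phi\rangle=\langle R',\Phi_n\rangle$, the estimate
(\ref{e_main}) then extends to $R'=R_n$ by regularization. Hence
$\langle L_nR_n,\Phi\rangle\to c_\Phi$, and this number does not depend on $(R_n)$.

Let $\Phi_0$ be any smooth $(q,q)$-form with compact support in $D$. By Lemma \ref{l_strict}, some
positive $S\in\Zc_h$ is strictly positive on this support. For $A$ large, $A|x|^2S$ and
$A|x|^2S+\Phi_0$ both satisfy the hypotheses of Proposition \ref{p_test}. So
$\langle L_nR_n,\Phi_0\rangle$ has a limit independent of $(R_n)$. This defines the current $T_+$.

To get its properties, take all the $R_n$ equal to $R:=\pi_1^*\nu$, where $\nu$ is a smooth
probability measure with compact support in $M\setminus\overline{M'}$. The forms $L_nR$ are closed,
normalized, positive (even strongly positive) and supported in $D'$. So $T_+$ is closed, normalized,
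positive and vertical. The closure of $U_{n+1}$ in $D$ lies in the closed set
$f_1^{-1}\circ\cdots\circ f_n^{-1}(\overline{M'}\times N)\subset U_n$. Thus a point of
$D\setminus\Kc_+$ has a neighbourhood which misses $U_n$ for $n$ large. Now $L_nR$ is supported in
$U_n$ and vanishes on $U_{n+1}\supset\Kc_+$. Therefore $T_+$ vanishes outside $\Kc_+$ and in the
interior of $\Kc_+$. \hfill$\square$

\begin{remarks}
{\bf a.} The right hand side of (\ref{e_main}) telescopes. So if $(R_n)$ and $(R'_n)$ are as in
Theorem \ref{th_green}, then $\sum_n|\langle L_n(R_n-R_n'),\Phi_0\rangle|<\infty$ for every smooth
test form $\Phi_0$.

{\bf b.} The refinements in \cite[Proposition 5.2 and Remark 5.3]{DS} follow by regularization. For
$\Phi$ as in Proposition \ref{p_test}, the currents $\Phi_n$ have order 0. So if the forms $R_n$ in
Theorem \ref{th_green} are continuous, they satisfy (\ref{e_main}), and
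$\langle L_nR_n,\Phi\rangle\to c_\Phi$. Suppose next that $\Phi$ is a continuous horizontal form with
$\ddc\Phi\geq0$. Proposition \ref{p_test} applies by Lemma \ref{l_strict}, and $\Phi_n$ is continuous.
The convergence then holds for measurable $R_n$ too, and $c_\Phi=\langle T_+,\Phi\rangle$. Moreover,
$\langle L_nT,\Phi\rangle\leq c_n$ for every normalized positive closed vertical current $T$. This
gives the extremality property of $T_+$ in \cite[Corollary 5.4]{DS}.

{\bf c.} If all the $f_n$ are equal to $f$, then $\Lc_vT_+=\lim\Lc_v^{n+1}R=T_+$, that is,
$f^*T_+=d\,T_+$.
\end{remarks}

\section{Equilibrium measure}
\label{s_measure}

We now consider one invertible horizontal-like map $f$, with $f^{-1}(D)\subset D'$ and
$f(D)\subset D''$. The set $\Kc:=\bigcap_{n\in\Z}f^n(D)$ is compact and invariant.

\begin{theorem}[Dinh--Sibony]\label{th_measure}
There is an invariant mixing probability measure $\mu$, supported in $\partial\Kc$, with the
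following property. Let $(R_l)$ be as in Theorem \ref{th_green}, and let $(S_n)$ satisfy the
corresponding horizontal conditions. Then $\Lc_v^lR_l\wedge\Lc_h^nS_n\to\mu$ weakly when
$\min(l,n)\to\infty$.
\end{theorem}

For $R\in\Pc_v$, $S\in\Pc_h$ and $l,n\geq1$, Lemma \ref{l_stokes} shows that
$\mu_{l,n}(R,S):=\Lc_v^lR\wedge\Lc_h^nS$ is a probability measure on $M'\times N''$. For a smooth
plurisubharmonic (p.s.h.) function $\varphi$ on $D$, put
$$c_{l,n}:=\sup_{R\in\Pc_v,\,S\in\Pc_h}\langle\mu_{l,n}(R,S),\varphi\rangle.$$
These numbers are bounded and decrease in each index. So they have a limit $c_\varphi$ when
$\min(l,n)\to\infty$.

\begin{proposition}\label{p_measure}
There is an invariant probability measure $\mu$ on $\partial\Kc$ for which the convergence in
Theorem \ref{th_measure} holds. It satisfies $\langle\mu,\varphi\rangle=c_\varphi$ for every smooth
p.s.h.\ function $\varphi$.
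\end{proposition}

\begin{proof}
By Lemma \ref{l_strict}, there are a bounded form $R_0\in\Pc_v$ and $A>0$ such that $R_l+AR_0\geq0$
for all $l$. The same is true for $(S_n)$. By bilinearity, we may therefore assume that the $R_l$ and
$S_n$ are positive.

Fix $l,n$ and put $\Lambda(R,S):=c_{l,n}-\langle\mu_{l,n}(R,S),\varphi\rangle$. This is non-negative on
$\Pc_v\times\Pc_h$, and
$$\Lambda(R,S)=\big\langle R,\ c_{l,n}S-\Lc_h^l(\varphi\Lc_h^nS)\big\rangle
=\big\langle c_{l,n}R-\Lc_v^n(\varphi\Lc_v^lR),\ S\big\rangle.$$
So Proposition \ref{p_harnack} applies in each variable. Let $R'\in\Pc_v$ and $S'\in\Pc_h$ be bounded,
with supports in fixed vertical and horizontal sets. With $C$ depending only on these sets and on
$D,D',D''$, we get for all $R\in\Pc_v$ and $S\in\Pc_h$
$$\Lambda(R',S')\leq C\|R'\|_\infty\Lambda(\Lc_vR,S')
\leq C^2\|R'\|_\infty\|S'\|_\infty\Lambda(\Lc_vR,\Lc_hS).$$
Take the infimum over $R,S$ and let $R',S'$ be regularizations of $R_l,S_n$. In the limit,
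$$0\leq c_{l,n}-\langle\Lc_v^lR_l\wedge\Lc_h^nS_n,\varphi\rangle
\leq C^2\|R_l\|_\infty\|S_n\|_\infty(c_{l,n}-c_{l+1,n+1}).$$
The right hand side tends to 0. Every test function is a difference of two smooth p.s.h.\ functions,
so the measures converge to a probability measure $\mu$ with $\langle\mu,\varphi\rangle=c_\varphi$.

Take $R$ as at the end of the proof of Theorem \ref{th_green}, and $S$ in the same way. Then
$\mu_{l,n}(R,S)$ is supported in $f^{-l}(D)\cap f^n(D)$ and vanishes near $\Kc$. As in that proof,
$\mu$ is supported in $\partial\Kc$. The invariance follows from
$f_*\mu_{l+1,n}(R,S)=\mu_{l,n+1}(R,S)$.
\end{proof}

\noindent
{\bf End of the proof of Theorem \ref{th_measure}.} It remains to prove the mixing. Following
\cite[Section 7]{DS}, consider $F(x_1,x_2):=(f(x_1),f^{-1}(x_2))$, where $x_j=(z_j,w_j)$. It is an
invertible horizontal-like map on $D\times D$, with $(z_1,w_2)$ in the role of $z$ and $(w_1,z_2)$ in
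the role of $w$. We mark with a hat the objects attached to $F$. Fix $R\in\Pc_v$ and $S\in\Pc_h$. Then
$R\otimes S\in\widehat\Pc_v$, $S\otimes R\in\widehat\Pc_h$ and
$$F^*(R\otimes S)=f^*R\otimes f_*S,\qquad F_*(S\otimes R)=f_*S\otimes f^*R.$$
So $F$ has dynamical degree $d^2$, and the measure given by Proposition \ref{p_measure} for $F$ is
$\mu\otimes\mu$.

Define $\iota_n(x):=(f^n(x),f^{-n}(x))$ on $f^{-n}(D)\cap f^n(D)$. The domain of $\iota_1$ is relatively
compact in $D$ and the graph of $f$ is closed. So the image $\Sigma$ of $\iota_1$ is a closed
submanifold of $D\times D$. It is horizontal, being contained in $D''\times D'$. The current
$T:=d^{-2}[\Sigma]$ is normalized, since
$\langle R\otimes S,[\Sigma]\rangle=\langle f^*R,f_*S\rangle=d^2$. Let $\varphi$ be a smooth
p.s.h.\ function on $D\times D$. As $\iota_n=F^{n-1}\circ\iota_1$, we have for $l\geq n\geq2$
$$\langle\mu_{l+n,l+n}(R,S),\varphi\circ\iota_n\rangle
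=\big\langle\varphi\,\widehat\Lc_v^{\,l}(R\otimes S),\ \widehat\Lc_h^{\,n-1}T\big\rangle
\leq\widehat c_{l,n-1}\leq\widehat c_{n,n-1}.$$
The first inequality is obtained by regularizing $T$. Put $\nu_n:=(\iota_n)_*\mu$. Letting $l$ and then
$n$ tend to infinity, we get
\begin{equation}\label{e_mixing}
\limsup_{n\to\infty}\langle\nu_n,\varphi\rangle\leq\langle\mu\otimes\mu,\varphi\rangle.
\end{equation}

Both marginals of $\nu_n$ are equal to $\mu$. So $\rho:=|x_1|^2+|x_2|^2$ has the same integral for
$\nu_n$ and for $\mu\otimes\mu$. Given a test function $\chi$, apply (\ref{e_mixing}) to $A\rho\pm\chi$
with $A$ large. This shows that $\nu_n\to\mu\otimes\mu$. Hence, for $\phi$ and $\psi$ continuous on
$\Kc$,
$$\langle\mu,(\phi\circ f^{2n})\psi\rangle=\langle\nu_n,\phi\otimes\psi\rangle
\to\langle\mu,\phi\rangle\langle\mu,\psi\rangle.$$
Replacing $\phi$ by $\phi\circ f$ gives the same limit for the odd iterates. \hfill$\square$

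\end{document}
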